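# Time Limits for Delegated Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal commits, without transfers, to a rule for taking an irreversible action whose value a biased agent learns privately over time. We show that with Brownian or log-concave signals, a single calendar date is optimal among all deterministic dynamic mechanisms: a waiting period if the agent is too eager to act, and a deadline if he is too reluctant. For deterministic mechanisms, this settles the Brownian case of the problem of Escobar and Zhang (2021). Allowing lotteries, we also solve the problem of an agent who experiments for too long, and show that lotteries can strictly help against one who invests too early.

---

The party who learns about a project is often not the party who bears its risks. A firm tests a product whose harms would fall on the public, and a division studies an investment that headquarters would pay for. The agent's information is private and it keeps changing. How should the principal decide when to act?

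Even without money she has many instruments. She can demand progress reports, delay the action by an amount that depends on them, or let the opportunity expire. She can offer speed today in exchange for less freedom tomorrow. Optimizing over these instruments is hard because lies persist: after a false report, the agent evaluates every later offer with a belief that the principal does not know.

We show that when learning is gradual, a calendar date does at least as well as any combination of them. An eager agent should be barred from acting until a fixed date and left free afterwards. A reluctant agent should be left free until a fixed date and then made to act (Theorem 1). In the Brownian investment problem, every optimal deterministic mechanism is a waiting period, and we give an equation for its length (Theorem 2). With lotteries the two directions of bias differ (Theorem 3). Lotteries are useless against an agent who experiments for too long, but they can strictly help against one who invests too early. We do not determine the best random mechanism in the latter case.

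**Related literature.** The closest work is Escobar and Zhang (2021), who introduce the problem of delegating private learning about an irreversible investment. They solve it for conclusive Poisson news, where optimal contracts use report-dependent delays and expiry dates, and they leave Brownian learning open. Neither device appears in our solution. In Guo (2016), Grenadier, Malenko and Malenko (2016), and McClellan (2022), the agent's private information is fixed at the outset and later news is public. Private information does evolve in Kruse and Strack (2015), who allow transfers, in Chen (2022), whose agent has state-independent preferences, and in Krähmer and Kováč (2016), where it arrives in two stages.

Our time limits are dynamic counterparts of interval delegation (Holmström, 1984; Alonso and Matouschek, 2008; Amador and Bagwell, 2013). Koh and Sanguanmoo (2024) justify a hard limit by its worst-case performance over learning processes, whereas our principal knows the process and maximizes her expected payoff. Like Kleiner (2022), we work with the agent's indirect utility. Our main tool is the classical fact that log-concave noise preserves single crossing (Karlin, 1968; Athey, 2002). What is new is that the relevant crossing property also survives arbitrary rounds of reporting.

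## 1. Model

**Learning.** Time is continuous. The agent privately observes
$$
Y_t=B_{v(t)}+\sum_{j:\,s_j\le t}\xi_j,\qquad Y_{0-}=0 .
$$
Here $B$ is a Brownian motion, and $v$ is continuous and nondecreasing with $v(0)=0$. The signal dates $s_j\ge0$ are deterministic, with finitely many in any bounded interval. The shocks $\xi_j$ have log-concave densities and are independent of each other and of $B$. Either component may be absent, and a signal at date $0$ represents initial private information.

Starting from $x\in I$, the value of the project evolves in one of two ways:
$$
X^x_t=x+Y_t-\mathbb E Y_t\quad (I=\mathbb R),\qquad\text{or}\qquad X_t^x=x\,\frac{e^{Y_t}}{\mathbb E e^{Y_t}}\quad (I=(0,\infty)).
$$
We call these the *additive* and *multiplicative* cases, and assume $\mathbb E e^{Y_t}<\infty$ in the second. In both, $X^x$ is a martingale.

**Payoffs.** Once taken, the action yields the flow $f_t^x=\alpha(t)X_t^x-\gamma(t)$, where $\alpha\ge0$ and $\mathbb E\int_0^\infty(\alpha|X^x|+|\gamma|)\,dt<\infty$ for each $x$. Put $a(t)=\int_t^\infty\alpha$ and $c(t)=\int_t^\infty\gamma$. Acting at a stopping time $\tau\in[0,\infty]$ is worth
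$$
L_\tau(x):=\mathbb E\int_\tau^\infty f^x_t\,dt=\mathbb E\big[a(\tau)X^x_\tau-c(\tau);\ \tau<\infty\big].
$$
The agent's payoff is $L_\tau(x_A)$ and the principal's is $L_\tau(x_P)$. The agent is *eager* if $x_A>x_P$ and *reluctant* if $x_A<x_P$. The function $L_\tau$ is affine, with a slope $L'_\tau\in[0,a(0)]$ that weakly falls when $\tau$ is postponed. Hence
$$
L_\tau(x_P)=L_\tau(x_A)-(x_A-x_P)L'_\tau. \tag{1}
$$

This covers several standard problems.

- *Investment.* A project is good with probability $\pi$. Party $i$ gains $g_i>0$ from investing in a good project, loses $l_i>0$ from investing in a bad one, and discounts at rate $r$. Take expectations in the bad state and let $X^1$ be the likelihood ratio. Up to scale, this is the multiplicative case with $a=c=e^{-rt}$ and $x_i=\pi g_i/((1-\pi)l_i)$.
- *Experimentation.* The action is to abandon a risky arm for a safe one. Up to constants, this is the previous example with the states exchanged. An agent who overvalues the risky arm is reluctant.
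- *Other values.* The additive case includes normal learning with a constant bias. The multiplicative case with $a=e^{-(r-m)t}$, $c=e^{-rt}$ and $m<r$ is a real option on a geometric Brownian motion with drift $m$, where the parties bear different investment costs.

**Mechanisms.** A *deterministic mechanism* is a Borel map $\tau$ from reported càdlàg paths to $[0,\infty]$ such that, for every $t$, whether $\tau<t$ depends only on the report on $[0,t)$. A *random mechanism* may also depend on an independent uniform variable that the agent does not see. We write $L_\tau$ for $L_{\tau(Y)}$.

**Agent's problem.** A *reporting strategy* produces a path $\hat Y$ as a Borel function of $Y$ and of independent private randomization. The report on $[0,t)$ may depend on $Y$ only through its restriction to $[0,t)$. On each bounded interval, the law of $\hat Y$ must be absolutely continuous with respect to that of $Y$. Let
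$$
V_\tau(x):=\sup_{\hat Y}L_{\tau(\hat Y)}(x),\qquad x\in I .
$$
The mechanism is *incentive compatible* if $L_\tau(x_A)=V_\tau(x_A)$. The principal maximizes $L_\tau(x_P)$ subject to this constraint.

Any communication game, together with an optimal strategy for the agent, yields an incentive compatible mechanism, because he can always feed a false path to that strategy. Ruling out lies that are not absolutely continuous only enlarges the principal's feasible set.

## 2. Optimal Time Limits

**Definition 1 (Time limits).** Let $T\in[0,\infty]$. The *waiting period* $T$ lets the agent choose any stopping time $\tau\ge T$. The *deadline* $T$ lets him choose any $\tau\le T$. Write $W^T(x)$ and $D^T(x)$ for the respective suprema of $L_\tau(x)$. Ties are broken in the principal's favor.

Time limits require no reports. Full discretion is the waiting period $0$ or, equivalently, the deadline $\infty$.

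**Theorem 1.** *If the agent is eager, a waiting period is optimal among deterministic mechanisms. If he is reluctant, a deadline is. Moreover, every incentive compatible deterministic mechanism is weakly worse for both parties than some time limit of the corresponding kind.*

All proofs are in Appendix A. By (1), the task with an eager agent is to deliver his payoff with the smallest possible slope. We therefore ask how a mechanism would be valued by hypothetical agents with other starting values $x$. The key property is that $V_\tau$ can cross $W^T$ only from below.

To see why, work backwards in time. After $T$ the waiting period grants full discretion, so no type strictly prefers the mechanism. Before $T$, each report either triggers the action or leads to a continuation mechanism. Acting at once beats the waiting period only for high types. The same holds for any continuation mechanism, by induction and because log-concave news preserves single crossing. The agent picks his best report, and a union of upper sets of types is again an upper set.

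Now choose $T$ so that the actual agent is indifferent. The waiting period then has the smaller slope at $x_A$, so the principal weakly prefers it. The argument never has to identify which incentive constraints bind.

Log-concavity cannot simply be dropped. Take the additive case with $a=c=e^{-rt}$, $x_A=3$ and $x_P=1$. Let the only news be fair shocks of $\pm3$ at date $0$ and $\pm2$ at date $1$. The offer "invest now or never" attains the principal's first best, since the agent accepts exactly when the first shock is positive. Under any finite waiting period he also invests after the shocks $(-3,+2)$, which hurts her.

## 3. Brownian Learning

The *Brownian investment problem* is the multiplicative case with $Y=\sigma B$, $a=c=e^{-rt}$ and an eager agent, where $\sigma,r>0$. Let $\mu>0$ solve $\sigma^2\mu(\mu+1)=2r$. Left alone, the agent invests when his value reaches $\bar x:=1+1/\mu$. Under the waiting period $T$ he invests at
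$$
\tau_T:=\inf\{t\ge T:X_t^{x_A}\ge\bar x\}.
$$
Put $\kappa:=x_P/x_A\in(0,1)$ and $d:=\log(\bar x/x_A)$.

**Theorem 2.** *In the Brownian investment problem, every optimal deterministic mechanism equals $\tau_T$ almost surely, for some finite $T$. If $x_A\le\bar x$, then $T$ is the unique positive solution $T^*$ of*
$$
\int_0^\infty\big(\kappa\bar x e^{z/2}-e^{-z/2}\big)\exp\Big(-\frac{z^2+2zd}{2\sigma^2T}\Big)\,dz=\frac{1-\kappa}{\mu}, \tag{2}
$$
*and $T^*$ is strictly decreasing in $x_P$.*

The opportunity therefore never expires, and after the waiting period every recommendation is followed at once. A larger conflict of interest lengthens the wait but does not change the standard of evidence applied afterwards.

## 4. Lotteries

Suppose now that the principal can commit to lotteries that depend on reports.

**Theorem 3.**

*(i) Suppose that $a=c$ and the agent is reluctant. Then either full discretion or immediate action is optimal among all random mechanisms.*

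*(ii) In the Brownian investment problem with $x_A\le\bar x$, some incentive compatible random mechanism gives the principal strictly more than the optimal deterministic one.*

Part (i) solves the experimentation problem when the agent overvalues the risky arm and privately observes its Brownian or log-concave results. The principal should either let him experiment for as long as he likes or not let him start.

For part (ii), the principal offers a slightly unfair gamble just before $T^*$: the agent is either released at once or made to wait longer. Very optimistic agents decline, since they care almost only about expected delay. Agents just above $\bar x$ accept, since bad news may make the extra delay costless. The principal gains from giving more freedom to these marginal types.

## 5. Private Biases

The principal may also be unsure how eager the agent is. Let $x_A=x_P+e^\beta$, where $\beta$ is known only to the agent and is independent of $Y$. She now offers a measurable menu $(\tau_x)$ of deterministic mechanisms. The menu is incentive compatible if no type $x$ gains by choosing another item, misreporting, or both.

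**Proposition 1.** *If $\beta$ has a log-concave density and $\mathbb Ee^\beta<\infty$, then every incentive compatible menu is weakly worse for the principal than some single waiting period.*

## 6. Discussion

Elaborate contracts for delegated learning exploit gaps between the agent's possible beliefs. An expiring offer, for example, separates an agent who is sure from one who is merely hopeful. Log-concave learning leaves no such gaps, and a principal who cannot randomize then gains nothing by asking for reports.

Two limits of the analysis should be kept in mind. The conflict of interest is one-dimensional, which excludes, for instance, different discount rates. And Theorem 3(ii) shows only that lotteries help against an eager agent; how best to use them remains open.

## Appendix A. Proofs

### Proof of Theorem 1

**Step 1: Preliminaries.**

Call a real function $h$ *upcrossing* if there are no $x<x'$ with $h(x)>0>h(x')$. Nondecreasing, nonnegative and nonpositive functions are all upcrossing.

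**Lemma 1 (Preservation).**

*(i) Real-valued suprema, infima and pointwise limits of upcrossing functions are upcrossing.*

*(ii) Let $h$ be Borel and upcrossing on $\mathbb R$, and let $\xi$ be constant or have a log-concave density. Then $y\mapsto\mathbb E h(y+\xi)$ is upcrossing, provided these expectations are finite.*

*Proof.* (i) If the supremum, infimum or limit is positive at $x$ and negative at $x'$, then so is some member of the family.

(ii) This is classical; we include the argument. Let $g$ be the density, and put $A_\pm(y)=\int h^\pm(z)g(z-y)\,dz$. For $y<y'$ and $z<z'$, log-concavity gives
$$
g(z-y)g(z'-y')\ge g(z-y')g(z'-y).
$$
The product $h^-(z)h^+(z')$ vanishes unless $z<z'$. Multiplying by it and integrating gives $A_-(y)A_+(y')\ge A_-(y')A_+(y)$. This is incompatible with having both $A_+(y)>A_-(y)$ and $A_-(y')>A_+(y')$. ∎

Convolutions of log-concave densities are log-concave (Ibragimov, 1956), so every increment of $Y$ satisfies the hypothesis of (ii). Working in the coordinate $x$ or $\log x$, we see that the transition operators of $X$ preserve upcrossing functions. They also fix affine functions, and they preserve monotonicity and Lipschitz bounds.

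The functions $W^T$ and $D^T$ are convex in $x$. They are continuous in $T\in[0,\infty]$, because moving a stopping time within $[T,T']$ changes its payoff by at most $\mathbb E\int_T^{T'}|f_t^x|\,dt$.

**Lemma 2 (Best responses).** *Fix a time limit with value function $W$, and fix $x\in I$.*

*(i) If permitted stopping times $\rho_n$ satisfy $L_{\rho_n}(x)\to W(x)$ and $L'_{\rho_n}\to s$, then some best response at $x$ has slope at most $s$, and some has slope at least $s$.*

*(ii) Each one-sided derivative $\partial^\pm W(x)$ is the slope of a best response at $x$.*

*Proof.* (i) Let $R(\rho)=W(x)-L_\rho(x)\ge0$. We have
$$
R(\rho\vee\rho')+R(\rho\wedge\rho')=R(\rho)+R(\rho').
$$
Both $R(\rho)$ and $L'_\rho$ are continuous under pointwise convergence of $\rho$, by dominated convergence. Pass to a subsequence with $R(\rho_n)\le2^{-n}$. Then $\sup_{m\ge n}\rho_m$ is permitted, has $R\le2^{1-n}$, and has slope at most $L'_{\rho_n}$. Hence $\limsup\rho_n$ is a best response with slope at most $s$. In the same way, $\liminf\rho_n$ is a best response with slope at least $s$.

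(ii) By (i), best responses exist at every point. Take best responses $\rho_n$ at points $x_n\uparrow x$. Their slopes are subgradients of $W$ at $x_n$, so they converge to $\partial^-W(x)$, and $L_{\rho_n}(x)\to W(x)$. By (i), some best response at $x$ has slope at most $\partial^-W(x)$. That slope is a subgradient at $x$, so equality holds. The right derivative is handled symmetrically. ∎

A best response to a time limit is an incentive compatible mechanism, since every misreport leads to another permitted stopping time.

**Step 2: Reduction to finitely many rounds.**

A *grid* is a set $0=t_0<\dots<t_n$ that contains every signal date up to $t_n$. Limits below are taken along a sequence of grids for which $t_n\to\infty$ and both
$$
\Delta:=\max_k(t_{k+1}-t_k)\qquad\text{and}\qquad\varepsilon:=\max_k\big(v(t_{k+1})-v(t_k)\big)
$$
tend to zero. The cost of rounding an action time to the grid is at most
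$$
\eta(x):=\mathbb E\Big[\sup_{s\ge0}\int_s^{s+\Delta}|f^x_t|\,dt+\int_{t_{n-1}}^\infty|f_t^x|\,dt\Big],
$$
which tends to zero by dominated convergence.

Let $P_k$ be the transition operator of $X$ from $t_k$ to $t_{k+1}$, and let $P_{-1}$ be the one from $0-$ to $0$. For $k<n$ put $u_k(x)=a(t_k)x-c(t_k)$. The value of full discretion on the grid is given by $F_n=0$ and $F_k=\max\{u_k,P_kF_{k+1}\}$.

Set $\mathcal R_n=\mathcal V_n=\{0\}$. Let $\mathcal R_k$ consist of the pointwise suprema of nonempty families of functions
$$
q\,u_k+(1-q)P_kV,\qquad q\in[0,1],\ V\in\mathcal R_{k+1}.
$$
Define $\mathcal V_k\subseteq\mathcal R_k$ in the same way, with $q\in\{0,1\}$ and $V\in\mathcal V_{k+1}$. Since $a$ is nonincreasing, induction shows that each member of $\mathcal R_k$ is nondecreasing, $a(t_k)$-Lipschitz and at most $F_k$. In particular,
$$
u_k-P_kV\ \text{ is nondecreasing for every }V\in\mathcal R_{k+1}. \tag{3}
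$$

**Lemma 3 (Discretization).** *For every mechanism $\tau$ there are functions $V_0\in\mathcal R_0$, one for each grid, such that $P_{-1}V_0\to V_\tau$ pointwise. If $\tau$ is deterministic, then $V_0\in\mathcal V_0$.*

*Proof.* Cut a report into the pieces $m_k=(\hat Y_t-\hat Y_{t_k-})_{t_k\le t<t_{k+1}}$. Under truthful reporting, the pieces are independent random elements of the spaces $C[t_k,t_{k+1}]$. Call their laws $\nu_k$.

For $h=(m_0,\dots,m_{k-1})$, let $q_k(h,m_k)$ be the probability that $\tau<t_{k+1}$ given $\tau\ge t_k$, taken over the principal's lottery. Set it to zero if the conditioning event is null. Define $V_n=0$ and
$$
\begin{aligned}
Q_k(h,m,x)&=q_k(h,m)\,u_k(x)+\big(1-q_k(h,m)\big)\,\big[P_kV_{k+1}(h,m,\cdot)\big](x),\\
V_k(h,x)&=\operatorname*{ess\,sup}_{m\sim\nu_k}Q_k(h,m,x).
\end{aligned}
$$
These functions are jointly Borel, because $V_k>z$ exactly when $\nu_k(Q_k>z)>0$. They are also Lipschitz in $x$. Considering rational $x$ shows that, for each $h$ and for $\nu_k$-almost every $m$,
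$$
Q_k(h,m,x)\le V_k(h,x)\quad\text{for all }x. \tag{4}
$$
So $V_k(h,\cdot)$ is the pointwise supremum of $Q_k(h,m,\cdot)$ over the $m$ that satisfy (4). By induction it lies in $\mathcal R_k$, and it lies in $\mathcal V_k$ if $\tau$ is deterministic.

Call a reporting strategy a *grid strategy* if each $m_k$ is determined by what the agent knows at $t_k$. Under such a strategy, round the action time down to the grid, replacing times at or after $t_n$ by $\infty$. The result is a stopping time. Its payoff is within $\eta(x)$ of the true payoff and equals
$$
\mathbb E\sum_{k<n}q_k\prod_{j<k}(1-q_j)\,u_k(X^x_{t_k}). \tag{5}
$$
By absolute continuity, (4) holds almost surely along the report. Backward induction therefore bounds (5) by $P_{-1}V_0(x)$.

Conversely, let the agent draw $m_k$ from $\nu_k$ conditioned on the set
$$
\{m:Q_k(h,m,X^x_{t_k})>V_k(h,X^x_{t_k})-n^{-2}\},
$$
which has positive measure. From $t_n$ on, let him report his increments truthfully. This is a Borel grid strategy with an absolutely continuous law, and it makes (5) at least $P_{-1}V_0(x)-1/n$. Hence $\limsup P_{-1}V_0(x)\le V_\tau(x)$.

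For the reverse inequality, fix any reporting strategy. Let $B'$ be an independent Brownian motion generated by the agent. Define $\tilde Y$ like $Y$, but with $B$ replaced by the lagged motion
$$
\tilde B_s=B'_{s\wedge\varepsilon}+B_{(s-\varepsilon)^+}.
$$
Then $\tilde Y$ has the law of $Y$, and its restriction to $[0,t_{k+1})$ is known at $t_k$. Applying the fixed strategy to $\tilde Y$ thus gives a grid strategy.

If flows were computed from the value process $\tilde X^x$ associated with $\tilde Y$, this grid strategy would earn exactly the payoff of the original strategy. Its true payoff differs from that by at most
$$
\int_0^\infty\alpha(t)\,\mathbb E|X_t^x-\tilde X_t^x|\,dt.
$$
For each $t$, the variable $\tilde X^x_t$ has the law of $X_t^x$ and converges to it almost surely, hence in $L^1$. The integral therefore tends to zero by dominated convergence. It follows that $\liminf P_{-1}V_0(x)\ge V_\tau(x)$. ∎

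**Step 3: Comparison with time limits.**

**Lemma 4 (Crossing).** *For every deterministic mechanism $\tau$ and every $T\in[0,\infty]$, the functions $V_\tau-W^T$ and $D^T-V_\tau$ are upcrossing.*

*Proof.* If $T=\infty$, the first function is nondecreasing and the second is nonnegative. Otherwise use grids with $T=t_K$ for some $K<n$. Put $W_K=F_K$ and $D_K=u_K$, and for $k<K$ put
$$
W_k=P_kW_{k+1},\qquad D_k=\max\{u_k,P_kD_{k+1}\}.
$$
These are the values of the two time limits when the action is confined to grid dates. Rounding stopping times up shows that $P_{-1}W_0\to W^T$ and $P_{-1}D_0\to D^T$.

We claim that $V-W_k$ and $D_k-V$ are upcrossing for all $k\le K$ and all $V\in\mathcal V_k$. At $k=K$, the first is nonpositive and the second is nondecreasing. Let $k<K$ and assume the claim for $k+1$. By Lemma 1(i), two cases suffice.

*Case 1: $V=u_k$.* Then $V-W_k$ is nondecreasing by (3), since $W_{k+1}\in\mathcal V_{k+1}$. Also $D_k-V\ge0$.

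*Case 2: $V=P_kV'$ with $V'\in\mathcal V_{k+1}$.* Then
$$
V-W_k=P_k(V'-W_{k+1}),\qquad D_k-V=\max\{u_k-P_kV',\ P_k(D_{k+1}-V')\}.
$$
Both are upcrossing by the inductive hypothesis, (3) and Lemma 1.

This proves the claim. Apply $P_{-1}$ and pass to the limit, using Lemmas 1 and 3. ∎

**Step 4: Domination and existence.**

Let $\tau$ be deterministic and incentive compatible, and let the agent be eager. If $L_\tau(x_A)<0$, both parties prefer the waiting period $\infty$. Otherwise $W^\infty(x_A)\le L_\tau(x_A)\le W^0(x_A)$, so there is a smallest $T$ with $W^T(x_A)=L_\tau(x_A)$.

For $T'<T$, incentive compatibility gives $V_\tau(x_A)<W^{T'}(x_A)$. Lemma 4 then gives $V_\tau(x)\le W^{T'}(x)$ for all $x<x_A$. Letting $T'\uparrow T$,
$$
L_\tau(x)\le V_\tau(x)\le W^T(x)\qquad\text{for all }x<x_A.
$$
If $T=0$, these inequalities hold trivially. Since equality holds at $x_A$,
$$
L'_\tau\ge\partial^-W^T(x_A). \tag{6}
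$$
By Lemma 2(ii) and (1), some best response to the waiting period $T$ gives the agent the same payoff as $\tau$ and gives the principal at least as much.

Now let the agent be reluctant. If $L_\tau(x_A)<D^0(x_A)$, both parties prefer immediate action, which has the largest possible slope. Otherwise take the largest $T$ with $D^T(x_A)=L_\tau(x_A)$. Applying Lemma 4 to $T'\downarrow T$ gives $L_\tau\le D^T$ to the right of $x_A$; for $T=\infty$ this is trivial. So $L'_\tau\le\partial^+D^T(x_A)$, and Lemma 2(ii) and (1) apply as before.

It remains to show that a best time limit exists. Take waiting periods $T_n\to T\in[0,\infty]$ and best responses $\rho_n$ along which the principal's payoff tends to its supremum. Replacing $\rho_n$ by $\rho_n\vee T$ changes both parties' payoffs by $o(1)$. The agent's payoffs tend to $W^T(x_A)$, so the slopes converge by (1). Lemma 2(i) gives a best response to $T$ that attains the supremum. For deadlines, use $\rho_n\wedge T$. ∎

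### Proof of Theorem 2

Write $X=X^{x_A}$, $y_t=\log X_t$ and $\bar y=\log\bar x$. Let $g_t$ be the density of the normal law with mean $-\sigma^2t/2$ and variance $\sigma^2t$. Discounted quantities are zero at time $\infty$.

**Step 1: The value of a waiting period.**

Let $F(x)=(\bar x-1)(x/\bar x)^{\mu+1}$ for $x\le\bar x$ and $F(x)=x-1$ otherwise. This is the familiar value of the option to invest (McDonald and Siegel, 1986). It is $C^1$ with $0\le F'\le1$, it strictly exceeds $x-1$ below $\bar x$, and for $x\ne\bar x$,
$$
\tfrac12\sigma^2x^2F''-rF=-r(x-1)1_{\{x>\bar x\}}.
$$
For any stopping time $\rho\ge T$, Itô's formula gives
$$
e^{-rT}\mathbb EF(X_T)-L_\rho(x_A)=\mathbb E\int_T^\rho re^{-rt}(X_t-1)1_{\{X_t>\bar x\}}dt+\mathbb E\,e^{-r\rho}\big(F(X_\rho)-X_\rho+1\big).
$$
Both terms on the right are nonnegative. The first vanishes exactly when $\rho\le\tau_T$ a.s., and the second exactly when $\rho\ge\tau_T$ a.s. So $\tau_T$ is the a.s. unique best response.

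For $t<T$, put $w(t,y;T)=e^{-rT}\mathbb E[F(X_T)\mid y_t=y]$. This function is smooth, and
$$
w(t,y;T)=e^{-rt}F(e^y)-\int_t^Tre^{-rs}\int_{\bar y}^\infty(e^z-1)\,g_{s-t}(z-y)\,dz\,ds. \tag{7}
$$

**Step 2: The best waiting period.**

By (1), the principal's payoff from $\tau_T$ is $\Pi(T)=[w-(1-\kappa)w_y](0,y_0;T)$. Let $H(T)$ be the left side of (2). Differentiating (7) and integrating by parts,
$$
\begin{aligned}
\Pi'(T)&=re^{-rT}\Big[(1-\kappa)(\bar x-1)g_T(d)-\int_{\bar y}^\infty(\kappa e^z-1)g_T(z-y_0)\,dz\Big]\\
&=re^{-rT}g_T(d)\Big[\frac{1-\kappa}{\mu}-H(T)\Big].
\end{aligned}
$$
As $T\to\infty$ we have $H(T)\to\infty$ and $\Pi(T)\to0$. So $\Pi$ is eventually positive, and its maximum is positive and is attained only at finite $T$.

Suppose $d\ge0$, so that $H(0+)=0$. The factor $\kappa\bar xe^{z/2}-e^{-z/2}$ is increasing, so for some $z_0\ge0$ it is negative on $(0,z_0)$ and positive on $(z_0,\infty)$. The function $\psi(z)=(z^2+2zd)/(2\sigma^2)$ is nonnegative and strictly increasing on $[0,\infty)$. Differentiating under the integral therefore gives
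$$
T^2H'(T)>\psi(z_0)H(T).
$$
Thus $H'>0$ wherever $H\ge0$. It follows that (2) has exactly one solution $T^*$, and that $T^*$ is the unique maximizer of $\Pi$. Raising $x_P$ raises $H$ and lowers the right side of (2), so it lowers $T^*$.

**Step 3: Two consequences of incentive compatibility.**

Let $\tau$ be deterministic and incentive compatible. Define the continuous martingales
$$
M_t=\mathbb E_t[e^{-r\tau}(X_\tau-1)],\qquad N_t=\mathbb E_t[e^{-r\tau}X_\tau].
$$
Both are bounded in absolute value by $1+\sup_{s\le t}X_s$, so they are square integrable at each $t$.

Fix $s<t$ and an event $A$ determined by the path up to $s$. Consider the report $Y-\lambda J$, where $\lambda\in\mathbb R$ and $J_u=1_A\,(u\wedge t-u\wedge s)$. By the Cameron–Martin formula, it earns
$$
\mathbb E\Big[\exp\Big(-1_A\Big[\frac\lambda\sigma(B_t-B_s)+\frac{\lambda^2(t-s)}{2\sigma^2}\Big]\Big)\,e^{-r\tau}\big(X_\tau e^{\lambda J_\tau}-1\big)\Big].
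$$
The derivative at $\lambda=0$ must vanish, so
$$
\mathbb E[1_A(B_t-B_s)M_t]=\sigma\,\mathbb E\Big[1_A\int_s^t1_{\{u<\tau\}}N_u\,du\Big].
$$
Since $s$, $t$ and $A$ are arbitrary, this identifies the martingale representation of $M$:
$$
dM_t=\sigma N_t\,dB_t\qquad\text{for }t<\tau. \tag{8}
$$

Next, (7) shows that $w_T<0$, and $w$ decreases from $e^{-rt}F(e^y)$ to $0$ as $T$ ranges over $(t,\infty)$. Hence the relation $\Gamma(t,y,w(t,y;T))=w_y(t,y;T)$ defines a smooth function $\Gamma$ on
$$
O=\{(t,y,m):0<m<e^{-rt}F(e^y)\}.
$$

Fix $t$. On $\{\tau\ge t\}$, the continuation of $\tau$ is a deterministic mechanism for an agent with starting value $X_t$. It is a.s. incentive compatible. Indeed, its value is the supremum of the payoffs of the countably many grid strategies constructed in Lemma 3, and these depend measurably on the history. If one of them were profitable with positive probability, switching to it on that event would be a profitable deviation from $\tau$.

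Apply (6) to the continuation mechanisms at rational dates. By continuity, almost surely
$$
N_t\ge\Gamma(t,y_t,M_t)\quad\text{for all }t<\tau\text{ with }(t,y_t,M_t)\in O. \tag{9}
$$

**Step 4: Uniqueness.**

Let $\tau$ be optimal. Then $L_\tau(x_A)\ge L_\tau(x_P)>0$, so Step 4 of the proof of Theorem 1 gives a finite $T$ with $L_\tau(x_A)=W^T(x_A)$ and $L_\tau(x_P)\le\Pi(T)$. Optimality forces equality, and $T$ maximizes $\Pi$. By Step 1 it suffices to show that $\tau\ge T$ a.s. We may assume $T>0$. The two payoff equalities say that
$$
M_0=w(0,y_0;T),\qquad N_0=w_y(0,y_0;T).
$$

Let $\zeta$ be the minimum of $\tau$, $T$ and the exit time of $(t,y_t,M_t)$ from $O$. Before $\zeta$, Itô's formula and (8) show that $\Gamma(t,y_t,M_t)$ has drift
$$
\Gamma_t+\tfrac{\sigma^2}2(\Gamma_{yy}-\Gamma_y)+\sigma^2N\,\Gamma_{ym}+\tfrac{\sigma^2}2N^2\,\Gamma_{mm}.
$$
This expression vanishes when $N=\Gamma$, because $w$ and $w_y$ are both annihilated by $\partial_t+\frac{\sigma^2}2(\partial_{yy}-\partial_y)$. The drift therefore equals $k_t(N_t-\Gamma)$, where
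$$
k_t=\sigma^2\big[\Gamma_{ym}+\tfrac12(N_t+\Gamma)\Gamma_{mm}\big].
$$
So $(N_t-\Gamma)\exp(\int_0^tk_s\,ds)$ is a continuous local martingale on $[0,\zeta)$. It starts at zero and is nonnegative by (9), so it is identically zero.

Consequently $M_t$ and $w(t,y_t;T)$ both solve $dm_t=\sigma\Gamma(t,y_t,m_t)\,dB_t$ from the same initial value. Since $\Gamma$ is locally Lipschitz, they coincide before $\zeta$, and there $N_t=w_y(t,y_t;T)$.

On $\{\zeta<T\}$, these identities extend to $\zeta$ by continuity. The process is then still in $O$, so $\zeta=\tau$. Using $F'\le1$, we obtain
$$
e^{-r\tau}X_\tau=N_\tau=w_y(\tau,y_\tau;T)\le e^{-rT}X_\tau,
$$
which is impossible for $\tau<T$. Hence $\zeta=T$ and $\tau\ge T$ a.s. ∎

### Proof of Theorem 3

**Part (i).** We use the grid notation from the proof of Theorem 1. Let $\phi(x)=x-1$. Put $a_k=a(t_k)$ for $k<n$ and $a_n=0$, and write $u_k=a_k\phi$ for all $k\le n$. For $V\in\mathcal R_k$, put $\bar V=V-u_k$.

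We claim that, for all $\lambda,p,b\ge0$ and all $V\in\mathcal R_k$, the function
$$
h:=\lambda\phi+p\bar F_k-b\bar V
$$
is upcrossing. For $k=n$ it equals $\lambda\phi$. Let $k<n$ and assume the claim for $k+1$. By Lemma 1(i) we may take $V=qu_k+(1-q)P_kV'$ with $V'\in\mathcal R_{k+1}$. Absorbing $1-q$ into $b$, we may take $q=0$. With $\delta=a_k-a_{k+1}\in[0,a_k]$,
$$
\bar V=P_k(\bar V'-\delta\phi),\qquad\bar F_k=\max\{0,\ P_k(\bar F_{k+1}-\delta\phi)\}.
$$

*Case 1: $\lambda\ge(p-b)\delta$.* Here $h$ is the maximum of
$$
\lambda\phi+b(u_k-P_kV')\qquad\text{and}\qquad P_k\big[(\lambda-(p-b)\delta)\phi+p\bar F_{k+1}-b\bar V'\big].
$$
The first is nondecreasing by (3). The second is upcrossing by the inductive hypothesis and Lemma 1.

*Case 2: $\lambda<(p-b)\delta$.* Here $p>b$. We have $\bar V\le\bar F_k$, and $F_k\ge\max\{u_k,0\}$ gives $\bar F_k\ge a_k\phi^-$. So
$$
h\ge\lambda\phi+(p-b)a_k\phi^-\ge0.
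$$

This proves the claim. Take $k=0$, $\lambda=0$ and $b=1$, apply $P_{-1}$, and pass to the limit using Lemma 3. For every random mechanism $\tau$ and every $p\in[0,1]$, the function
$$
pD^\infty+(1-p)D^0-V_\tau
$$
is upcrossing.

Now repeat the argument for a reluctant agent in Step 4 of the proof of Theorem 1, with the family $pD^\infty+(1-p)D^0$ in place of $D^T$. It shows that the principal weakly prefers some initial lottery between full discretion and immediate action to any given incentive compatible $\tau$. One of the lottery's two outcomes is at least as good for her as the lottery itself.

**Part (ii).** We use the notation from the proof of Theorem 2. Let $K_\delta(z)=F(e^z)-w(0,z;\delta)$ be the agent's loss from having to wait $\delta$ when his log value is $z$.

Fix $p\in(1/4,1)$ and a small $\delta>0$, and let $s=T^*-\delta$. Forbid investment before $s$. At $s$, let the agent choose between waiting a further $\delta$ and a lottery. The lottery makes him wait $4\delta$ with probability $p$, and otherwise releases him at once. He has full discretion when the wait ends.

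Relative to the waiting period $T^*$, the offer raises his value at log starting point $y$ by
$$
e^{-rs}\int G(z)g_s(z-y)\,dz,\qquad G:=(K_\delta-pK_{4\delta})^+.
$$
His optimal strategy defines an incentive compatible random mechanism, whose payoff line is tangent to his value function at $x_A$. By (1), the principal's payoff rises by
$$
e^{-rs}\int G(z)\,g_s(z-y_0)\,\chi_s(z)\,dz,\qquad\chi_s(z):=1-(1-\kappa)\Big(\frac12+\frac{z-y_0}{\sigma^2s}\Big). \tag{10}
$$

By (7), the condition $\Pi'(T^*)=0$ says that
$$
\int_{\bar y}^\infty(e^z-1)\,g_{T^*}(z-y_0)\,\chi_{T^*}(z)\,dz=0.
$$
Since $\chi_{T^*}$ is strictly decreasing, it is positive at some $z_1>\bar y$. For small $\delta$, therefore, $\chi_s>0$ on $(-\infty,z_1]$.

Again by (7), $K_\delta(z)/[\delta r(e^z-1)]\to1$ uniformly over $z\ge z_1$ as $\delta\to0$. Since $4p>1$, the function $G$ vanishes on $[z_1,\infty)$ for small $\delta$.

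Finally, let $z_\delta=\bar y+\sigma\sqrt\delta$, and let $\Phi$ be the standard normal distribution function. Brownian scaling in (7) gives
$$
\frac{K_\delta(z_\delta)}{\delta r(\bar x-1)}\to A_1:=\int_0^1\Phi\Big(\frac1{\sqrt t}\Big)dt,\qquad
\frac{K_{4\delta}(z_\delta)}{4\delta r(\bar x-1)}\to A_2:=\int_0^1\Phi\Big(\frac1{2\sqrt t}\Big)dt.
$$
We have $1/2<A_2<A_1<1$, so we can choose $p$ with $1<4p<A_1/A_2$. Then $G(z_\delta)>0$ for small $\delta$. Thus $G$ is continuous, nonnegative, not identically zero, and positive only where $\chi_s>0$. So (10) is strictly positive. ∎

### Proof of Proposition 1

Let $V=\sup_{x'}V_{\tau_{x'}}$. This function is convex, nondecreasing, Lipschitz and at most $W^0$. By Lemmas 1 and 4, $V-W^T$ is upcrossing for every $T$. Incentive compatibility makes $L_{\tau_x}$ a supporting line of $V$ at $x$, so its slope is $V'(x)$ for almost every type $x$. Put
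$$
J(\lambda)=\mathbb EV(x_P+e^{\beta+\lambda}),\qquad J_T(\lambda)=\mathbb EW^T(x_P+e^{\beta+\lambda}).
$$
By (1) and dominated convergence, the principal obtains $J(0)-J'(0)$ from the menu and $J_T(0)-J_T'(0)$ from the waiting period $T$. By Lemma 1(ii), $J-J_T$ is upcrossing.

If $J(0)<0$, the waiting period $\infty$ does better than the menu. Otherwise take the smallest $T$ with $J_T(0)=J(0)$, which exists by continuity in $T$. As in the derivation of (6), we have $J\le J_T$ on $(-\infty,0)$. Hence $J'(0)\ge J'_T(0)$, and the waiting period $T$ does at least as well as the menu. ∎
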